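\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ksf}{\mathsf K}
\newcommand{\Gsf}{\mathsf G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\wto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Mean oscillation detects the Cantor part]{Mean oscillation detects the Cantor part\\ of a $BV$ function}
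\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Poincar\'e quotient of a $BV$ function on a cube compares its mean oscillation with its total variation. We study the quadratic variation of this quotient along concentric cubes. In every dimension, we prove that it is finite almost everywhere for the absolutely continuous and jump parts of the derivative, and infinite almost everywhere for the Cantor part. This characterizes $SBV$ in terms of mean oscillation, and no exponent other than two does so. We also determine the points where the quotient converges, show that the local Poincar\'e constant equals $\frac14$ exactly where the blow-up is linear, and bound the dimension of the derivative in terms of this constant. Lastly, we identify the functions on which the BMO-type functionals of Ambrosio, Bourgain, Brezis, and Figalli have the smallest possible limit. These results answer seven questions of Arroyo-Rabasa, Bonicatto, and Del Nin.
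\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$ be open and let $f\in BV_{\rm loc}(\Omega)$. Let $Q\subset\subset\Omega$ be an open cube of any orientation, with sidelength $\ell(Q)$ and $|Df|(Q)>0$. The \emph{Poincar\'e quotient} of $f$ on $Q$ is
\[
P_f(Q):=\frac{\ell(Q)^{n-1}\Osc(f,Q)}{|Df|(Q)},\qquad \Osc(f,Q):=\fint_Q\Big|f-\fint_Qf\Big|.
\]
It never exceeds $\frac12$, its value for the characteristic function of a half-cube \cite{ABBF,ABD}. For a linear function it is at most $\frac14$, with equality when the gradient is parallel to an edge \cite[Lemma 3.1]{FMS}.

These two numbers govern the functionals
\[
\Ksf_\eps(f):=\eps^{n-1}\sup\Big\{\sum_{Q\in\mathcal F}\Osc(f,Q):\ \mathcal F\text{ a family of disjoint cubes of side }\eps\Big\},
\]
which Ambrosio, Bourgain, Brezis, and Figalli \cite{ABBF} introduced following \cite{BBM}. For $f\in BV(\R^n)$ one has \cite{PS,FMS2}
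\begin{equation}\label{eq:bounds}
\tfrac14|Df|(\R^n)\le\liminf_{\eps\to0}\Ksf_\eps(f)\le\limsup_{\eps\to0}\Ksf_\eps(f)\le\tfrac12|Df|(\R^n).
\end{equation}
Split $Df=D^af+D^jf+D^cf$ into its absolutely continuous, jump, and Cantor parts. If $f\in SBV$, that is $D^cf=0$, then $\Ksf_\eps(f)$ tends to $\frac14|D^af|(\R^n)+\frac12|D^jf|(\R^n)$ \cite{DFP,FMS}. In the presence of a Cantor part there may be no limit.

Arroyo-Rabasa, Bonicatto, and Del Nin \cite{ABD} studied this problem through the \emph{local Poincar\'e constants}
\[
p_f^\tau(x):=\lim_{\eps\to0}\ \sup\{P_f(Q):\ x\in\tau Q,\ \ell(Q)\le\eps\},\qquad \tau\in[0,1].
\]
Here $\tau Q$ is the concentric cube of side $\tau\ell(Q)$, and $0Q$ is the center. They proved that allowing all sides up to $\eps$ in $\Ksf_\eps$ produces a limit $\Gsf(f)$, which equals $\int p_f^\tau\,d|Df|$ for $\tau<1$ close to $1$. The constant is $\frac14$ on the absolutely continuous part and $\frac12$ on the jump part. As they point out, it does not identify these parts, because Cantor functions can attain both values. Their paper ends with nine questions on what the constant does say about $f$. Question~5 was taken up by Arroyo-Rabasa and Conti \cite{AC}, who showed that a function of one variable is affine if its mean oscillation on intervals extends to a locally finite measure.

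We prove that Poincar\'e quotients do determine the decomposition of $Df$. The information lies in how they vary from one scale to the next.

\subsection*{A square function for the Cantor part}
Let $\Qcal$ be the set of open unit cubes centered at the origin, and let $r_k:=2^{-k}$. For $x\in\spt|Df|$ define
\begin{gather*}
\omega_k(x):=\sup\big\{|P_f(x+rQ)-P_f(x+r'Q)|:\ Q\in\Qcal,\ r,r'\in[r_{k+1},r_k]\big\},\\
V_f(x):=\sum_k\omega_k(x)^2 .
\end{gather*}
The sum runs over those $k\ge0$ for which $B(x,\sqrt n\,r_k)\subset\Omega$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $f\in BV_{\rm loc}(\Omega)$. Then
\[
V_f<\infty\quad(|D^af|+|D^jf|)\text{-a.e.},\qquad\qquad V_f=\infty\quad|D^cf|\text{-a.e.}
\]
In particular, $f\in SBV_{\rm loc}(\Omega)$ if and only if $V_f$ is finite $|Df|$-almost everywhere.
\end{theorem}

In \cite{ABD}, oscillation of the quotients is offered as a heuristic reason why $\Ksf_\eps(f)$ can fail to converge. Theorem~\ref{thm:main} shows that every Cantor part causes oscillation, and it gives the exact threshold. Indeed, the first assertion is false if the square is replaced by a smaller power, and the second is false for any larger power (Proposition~\ref{prop:examples}). Since $p_f^\tau$ separates $D^af$ from $D^jf$, we recover all three parts.

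\begin{corollary}
For every $f\in BV_{\rm loc}(\Omega)$ and $\tau\in[0,1]$,
\begin{gather*}
D^af=Df\res\{V_f<\infty,\ p_f^\tau=\tfrac14\},\qquad
D^jf=Df\res\{V_f<\infty,\ p_f^\tau=\tfrac12\},\\
D^cf=Df\res\{V_f=\infty\}.
\end{gather*}
\end{corollary}

\subsection*{Rigidity and dimension}
Write $Df=e\,|Df|$ with $|e|=1$, and set
\[
\theta(x,r):=\frac{|Df|(B(x,r))}{|B(x,r)|},\qquad
f_{x,r}(y):=\frac{f(x+ry)-\fint_{B(x,r)}f}{r\,\theta(x,r)} .
\]
We call $x$ a \emph{flat point} if $f_{x,r}\to e(x)\cdot y$ in $L^1_{\rm loc}(\R^n)$ and $|Df_{x,r}|\wto\Lcal^n$ as $r\to0$. Almost every point for $|D^af|$ is flat, but a Cantor part can also be carried by flat points. The first step towards Theorem~\ref{thm:main} is an analogue of the density theorems of Marstrand and Preiss \cite{Mattila,Preiss}.

\begin{theorem}\label{thm:limit}
Let $f\in BV_{\rm loc}(\Omega)$. For $|Df|$-almost every $x$ the following are equivalent:
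\begin{enumerate}[(i)]
\item $\lim_{r\to0}P_f(x+rQ)$ exists for every $Q\in\Qcal$;
\item $\omega_k(x)\to0$;
\item $x$ is a flat point or a jump point.
\end{enumerate}
\end{theorem}

Thus, for cubes with an edge along $e(x)$, the only possible limits are $\frac14$ and $\frac12$. The same circle of ideas gives the following.

\begin{theorem}\label{thm:rigidity}
Let $f\in BV_{\rm loc}(\Omega)$ and $\tau\in[0,1]$. For $|Df|$-almost every $x$ we have $p_f^\tau(x)\ge\frac14$, with equality if and only if $x$ is flat. Moreover,
\begin{equation}\label{eq:dim}
\liminf_{r\to0}\frac{\log|Df|(B(x,r))}{\log r}\ \ge\ n-2+\frac1{2p_f^\tau(x)}.
\end{equation}
\end{theorem}

The right-hand side of \eqref{eq:dim} takes the sharp values $n$ and $n-1$ at the two ends of $[\frac14,\frac12]$. Almost everywhere on $\{p_f^\tau=\frac14\}$ all tangents are linear, and this set has Hausdorff dimension $n$ unless it is $|Df|$-null. This answers Questions 6, 7, and 9 of \cite{ABD} affirmatively. Questions 2, 3, 4, and 8 are settled in Section~\ref{sec:questions}.

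\subsection*{The smallest limit of the BMO-type functionals}
Our last result characterizes the functions whose limit in \eqref{eq:bounds} is the same as for Sobolev functions.

\begin{theorem}\label{thm:K}
Let $f\in BV(\R^n)$. Then $\Ksf_\eps(f)\to\frac14|Df|(\R^n)$ if and only if
\begin{equation}\label{eq:zygmund}
\|f(\cdot+z)+f(\cdot-z)-2f\|_{L^1}=o(|z|)\qquad\text{as }z\to0.
\end{equation}
\end{theorem}

\subsection*{Comments on related work}
Theorem~\ref{thm:main} is in the tradition of the square function criteria of Stein and Zygmund \cite{SZ} for differentiability, and of Tolsa and Toro \cite{TT}, Azzam, Tolsa, and Toro \cite{ATT}, and Orponen \cite{Orponen} for rectifiability and absolute continuity. There the dimension of the regular object is fixed in advance. Here one scale-invariant, nonlinear quantity treats the parts of dimension $n$ and $n-1$ together, and no density or doubling condition is assumed. We borrow two techniques: the connectedness argument for tangent measures of Preiss \cite{Preiss}, and Lipschitz approximation above a stopping scale, as in David and Semmes \cite{DS}.

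\subsection*{Structure of the paper}
Section~\ref{sec:blowups} classifies blow-ups, and Section~\ref{sec:rigidity} deduces Theorems~\ref{thm:limit} and~\ref{thm:rigidity}. The two halves of Theorem~\ref{thm:main} occupy Sections~\ref{sec:finite} and~\ref{sec:infinite}. Theorem~\ref{thm:K} is proved in Section~\ref{sec:K}. Section~\ref{sec:questions} contains examples, the remaining answers, and what we leave open.

\subsection*{Notation}
We write $\nu:=|Df|$, $B_r:=B(0,r)$, and $Q_0:=(-\frac12,\frac12)^n$. The symbol $\lesssim$ hides a constant that depends only on $n$ and on parameters already fixed. We use the basic theory of $BV$ functions \cite{AFP} freely. In particular, the jump set is countably $\Hcal^{n-1}$-rectifiable, and $D^af+D^cf$ vanishes on sets of $\sigma$-finite $\Hcal^{n-1}$ measure. Statements of \cite{ABD} are numbered as in its arXiv version.

\section{Blow-ups}\label{sec:blowups}

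We begin with the standard fact that blow-ups are monotone functions of one variable.

\begin{lemma}\label{lem:blowup}
Let $x$ be a Lebesgue point of $e$ for $\nu$. Let $f_j(y)=c_jf(x+s_jy)$ with $c_j>0$ and $s_j\to0$, and suppose that the measures $|Df_j|$ are uniformly bounded on compact subsets of $B_R$, where $R\le\infty$. Along a subsequence, and after subtracting constants,
\[
f_j\to u=h(e(x)\cdot y)\ \text{ in }L^1_{\rm loc}(B_R),\qquad |Df_j|\wto|Du|,
\]
with $h$ non-decreasing.
\end{lemma}

\begin{proof}
By compactness we may assume $f_j\to u$ and $|Df_j|\wto\sigma$. The measures $Df_j-e(x)|Df_j|$ tend to zero locally in total variation. Hence $Du=e(x)\sigma$.
\end{proof}

We call $\mu:=Dh$ the \emph{profile}, so that $|Du|=\mu\otimes\Lcal^{n-1}$. A cube is \emph{aligned} if it has an edge parallel to $e(x)$. Suppose that cubes $Q_j$ converge to an aligned cube $Q\subset\subset B_R$ whose projection $I$ on this direction satisfies $\mu(I)>0=\mu(\partial I)$. Then
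\begin{equation}\label{eq:pass}
P_{f_j}(Q_j)\to P_h(I).
\end{equation}

Let $I(t,r):=(t-r,t+r)$ and
\[
\Phi_t(r):=\int_0^r\mu(I(t,s))\,ds=\int(r-|s-t|)_+\,d\mu(s).
\]
Testing the oscillation with $\sgn(s-t)$ gives $\Osc(h,I(t,r))\ge\Phi_t(r)/(2r)$. A bound $\Osc(h,I(t,r))\le p\,\mu(I(t,r))$ for a.e.\ $r<R'$ therefore yields $\Phi_t\le2pr\Phi_t'$, so that
\begin{equation}\label{eq:mono}
r^{-1/(2p)}\,\Phi_t(r)\ \text{ is non-decreasing on }(0,R').
\end{equation}

\begin{lemma}\label{lem:1d}
Let $h:\R\to\R$ be non-decreasing and non-constant, and let $\mu=Dh$.
\begin{enumerate}[(i)]
\item Suppose that $P_h(I(t,r))\le\frac14$ for $\mu$-a.e.\ $t$ and a.e.\ $r>0$. Then $\mu$ has a convex density.
\item Suppose that, for each $t\in\spt\mu\cup\{0\}$, the function $r\mapsto P_h(I(t,r))$ is a.e.\ constant where it is defined. Then $\mu$ has a convex density or is a multiple of $\delta_0$.
\end{enumerate}
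\end{lemma}

\begin{proof}
(i) By \eqref{eq:mono}, $r^{-2}\Phi_t(r)$ is non-decreasing for $\mu$-a.e.\ $t$. So $\mu$ has finite upper density $\mu$-a.e., and $\mu=\rho\Lcal^1$. Letting the smaller radius tend to zero, we find
\[
\rho(t)\le r^{-2}\int(r-|s|)_+\,\rho(t+s)\,ds\qquad\text{for all }r>0\text{ and }\Lcal^1\text{-a.e.\ }t;
\]
this is trivial where $\rho(t)=0$. Mollifications of $\rho$ satisfy the same inequality, so they are convex by Taylor's formula. Hence $\rho$ is convex.

(ii) Let $t\in\spt\mu\cup\{0\}$ and let $p>0$ be the constant. Then $\mu(I(t,r))=p^{-1}\Osc(h,I(t,r))$ for a.e.\ $r>0$. The left-hand side is monotone in $r$ and the right-hand side is locally Lipschitz. So they agree for all $r$, and $\mu$ is absolutely continuous on $\R\setminus\{t\}$. Unless $\mu$ is a multiple of $\delta_0$, this applies to two values of $t$, and $\mu\ll\Lcal^1$. Then $h'(t)$ exists and is positive at $\mu$-a.e.\ $t$, which forces $p=\frac14$ at such points. Now use (i).
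\end{proof}

Let $\Tan(\nu,x)$ be the set of tangent measures, that is, of non-zero weak* limits on $\R^n$ of $c_j\nu(x+s_j\,\cdot)$ with $s_j\to0$. For $\nu$-a.e.\ $x$ this set is non-empty, and it contains $\Tan(\sigma,y)$ whenever $\sigma\in\Tan(\nu,x)$ and $y\in\spt\sigma$; see \cite{Preiss} and \cite[Theorem 14.16]{Mattila}. We call $x$ \emph{typical} if these properties hold and $x$ is a Lebesgue point of $e$. We call $x$ a \emph{planar point} if suitable multiples of $\nu(x+r\,\cdot)$ converge to $\Hcal^{n-1}\res e(x)^\perp$ as $r\to0$.

\begin{lemma}\label{lem:unique}
Let $x$ be typical. Suppose that the profile of every tangent measure at $x$ has a convex density or is a multiple of $\delta_0$. If the first case occurs at least once, then $x$ is flat. Otherwise $x$ is planar.
\end{lemma}

\begin{proof}
Put
\[
m(r):=\int(1-|y-x|/r)_+\,d\nu(y),\qquad q(r):=\log_2\frac{m(2r)}{m(r)} .
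\]
Define $m_\sigma$ and $q_\sigma$ in the same way for a tangent measure $\sigma$, with center $0$. If its profile is a multiple of $\delta_0$, then $q_\sigma\equiv n-1$. If the density is constant, then $q_\sigma\equiv n$. If the density is convex and non-constant, it grows at least linearly on a half-line, and $m_\sigma(r)\ge cr^{n+1}$ for large $r$.

If some profile has a convex density, a second blow-up shows that $\Lcal^n\in\Tan(\nu,x)$, and we set $d=n$. Otherwise we set $d=n-1$. In both cases there are $s_j\to0$ such that $q(\lambda s_j)\to d$ locally uniformly in $\lambda>0$.

We claim that $q(r)\to d$ as $r\to0$. If not, by continuity there is $\eps\in(0,\frac12)$ such that, for large $j$, there is a largest $t_j<s_j$ with $|q(t_j)-d|=\eps$. Then $s_j/t_j\to\infty$ and $q\le n+\frac12$ on $[t_j,s_j]$. A subsequence of $\nu(x+t_j\,\cdot)/m(t_j)$ therefore converges to a tangent measure $\sigma$ with $m_\sigma(r)\lesssim r^{n+1/2}$ for $r\ge1$. So $q_\sigma$ is an integer constant. This contradicts $|q_\sigma(1)-d|=\eps$.

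By the claim, the measures $\nu(x+r\,\cdot)/m(r)$ are precompact as $r\to0$, and every limit satisfies $q_\sigma\equiv d$ and $m_\sigma(1)=1$. This determines $\sigma$. Lemma~\ref{lem:blowup} gives the convergence of the functions.
\end{proof}

\section{Rigidity and dimension}\label{sec:rigidity}

We will transfer information from $x$ to other points of a blow-up as follows. Let $x$ be a $\nu$-density point of a set $E$, and let $\sigma$ be a tangent measure obtained along $s_j$. Then
\begin{equation}\label{eq:transfer}
\text{every }y\in\spt\sigma\text{ is a limit of points }(x_j-x)/s_j\text{ with }x_j\in E,
\end{equation}
because the rescalings of $\nu\res E$ also converge to $\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
At $\nu$-a.e.\ jump point, $f$ and $\nu$ blow up to a two-valued function and its total variation, with the jump on a hyperplane through the origin. At such points, and at flat points, $P_f(x+rQ)$ converges uniformly in $Q\in\Qcal$. So (iii) implies (i) and (ii).

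For the converse, choose in a Borel way $Q_x\in\Qcal$ with an edge along $e(x)$. Each of (i) and (ii) implies
\[
\sup_{1/2\le\lambda\le1}|P_f(x+rQ_x)-P_f(x+\lambda rQ_x)|\to0\qquad\text{as }r\to0.
\]
By the theorems of Lusin and Egorov, it suffices to consider a compact set $E$ on which this limit is uniform and $e$ is continuous. Let $x\in E$ be a typical density point of $E$. For $x_j\in E$ tending to $x$, a subsequence of $Q_{x_j}$ converges to an aligned cube. We apply \eqref{eq:pass} with the centers given by \eqref{eq:transfer}, and also with $x_j=x$. It shows that the profile of every tangent measure at $x$ satisfies the hypothesis of Lemma~\ref{lem:1d}(ii). By Lemma~\ref{lem:unique}, $x$ is flat or planar.

It remains to see that $\nu$-a.e.\ planar point is a jump point. Let $F$ be a compact set of planar points on which $e$ is continuous and the blow-ups converge uniformly. Let $x_j\ne y_j$ in $F$ tend to $x$, with $(y_j-x_j)/|y_j-x_j|\to z$. Consider the measures $\nu(x_j+|y_j-x_j|\,\cdot)$. With one normalization they converge to $\Hcal^{n-1}\res e(x)^\perp$, and with another to $\Hcal^{n-1}\res(z+e(x)^\perp)$. Two such non-zero limits are proportional, so $z\perp e(x)$. Hence $F$ is covered by finitely many Lipschitz graphs, and $\nu\res F=|D^jf|\res F$.
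\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Since $p_f^0\le p_f^\tau$, it suffices to prove \eqref{eq:dim} for $\tau=0$. Let $x$ be typical, let $p>p_f^0(x)$, and put $\kappa=1/(2p)$. We claim that there is $c=c(n,p)>0$ such that, for every $R\ge4\sqrt n$,
\begin{equation}\label{eq:growth}
\liminf_{r\to0}\frac{\nu(B(x,Rr))}{\nu(B(x,r))}\ge cR^{\,n-2+\kappa}.
\end{equation}
We may assume that the lower limit is finite. Apply Lemma~\ref{lem:blowup} along a sequence attaining it, normalized by $|Df_j|(B_1)=1$. Then $|Du|(\overline{B_1})\ge1$, so $\Phi_0(2)\gtrsim1$. Put $s=R/(2\sqrt n)$. By \eqref{eq:pass} and \eqref{eq:mono},
\[
\mu(I(0,s))\ge\Phi_0(s)/s\gtrsim s^{\kappa-1}.
\]
Thus $|Du|(B_R)\gtrsim R^{n-1}R^{\kappa-1}$, which proves \eqref{eq:growth}. By iteration, the left-hand side of \eqref{eq:dim} is at least $n-2+\kappa+\log c/\log R$. Let $R\to\infty$ and then $p\downarrow p_f^0(x)$. The left-hand side of \eqref{eq:dim} is at most $n$ at $\nu$-a.e.\ point, so we also obtain $p_f^\tau\ge\frac14$.

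At a flat point $p_f^\tau=\frac14$, by the sharp bound for linear functions. Conversely, let $E\subset\{p_f^\tau=\frac14\}$ be a set on which the limit defining $p_f^\tau$ is uniform, and let $x$ be a typical density point of $E$. By \eqref{eq:pass} and \eqref{eq:transfer}, Lemma~\ref{lem:1d}(i) applies to the profile of every tangent measure at $x$. So $x$ is flat by Lemma~\ref{lem:unique}, and Egorov's theorem concludes the proof.
\end{proof}

\section{Convergence on the absolutely continuous and jump parts}\label{sec:finite}

We estimate the numerator and the denominator of $P_f$ separately. Two lemmas are needed.

\subsection{A martingale estimate}
Fix $m\ge1$, $L\ge1$, and a dyadic grid in $\R^m$. Let $\sigma$ be a finite positive measure on $\R^m\times\R$. For a dyadic cube $S$ put
\[
\widehat S:=S\times[-\ell(S),\ell(S)],\qquad\alpha(S):=\sigma(\widehat S)/|S|.
\]
Let $R$ be a dyadic cube and $U\subset\widehat R$ a Borel set. A dyadic $S\subset R$ is a \emph{boundary cube} if $\widehat S$ meets both $U$ and its complement. We say that $U$ is \emph{regular in $R$} if, for every $j\ge0$, the boundary cubes of side $2^{-j}\ell(R)$ have total measure at most $L2^{-j}|R|$. With $U^0:=\{y:(y,0)\in U\}$, define
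\[
\eps(R):=\frac1{|R|}\sup\Big\{\big|\sigma(U)-\alpha(R)|U^0|\big|:\ U\text{ regular in }R\Big\}.
\]

\begin{lemma}\label{lem:martingale}
For a.e.\ $y\in\R^m$, as $R$ ranges over the dyadic cubes containing $y$ with $\ell(R)\le1$, the numbers $\alpha(R)$ are bounded and the numbers $\eps(R)$ are square summable.
\end{lemma}

\begin{proof}
Fix a dyadic unit cube $R_0$ and $\lambda>\alpha(R_0)$. Call \emph{stopping cubes} the maximal $S\subset R_0$ with $\alpha(S)>\lambda$. They satisfy $\alpha(S)\le2^m\lambda$, and their total measure is at most $\alpha(R_0)/\lambda$. Let $\mathcal T$ consist of the dyadic subcubes of $R_0$ that lie in no stopping cube. Since $\lambda$ is arbitrary, it suffices to show that $\sum_{R\in\mathcal T}\eps(R)^2|R|<\infty$.

Let $S'$ denote the children of $S$, and put $w(S):=\sigma(\widehat S)-\sum_{S'}\sigma(\widehat{S'})\ge0$. Set $b(S):=\max_{S'}|\alpha(S')-\alpha(S)|$ on $\mathcal T$, $b:=2^m\lambda$ on stopping cubes, and $b:=0$ on all other cubes. We have
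\[
\sum_{S'}(\alpha(S')-\alpha(S))^2|S'|=\sum_{S'}\alpha(S')^2|S'|-\alpha(S)^2|S|+2\alpha(S)w(S).
\]
When we sum over $\mathcal T$, the first two terms on the right telescope, and $\sum w(S)\le\sigma(\widehat{R_0})$. Hence $\sum_Sb(S)^2|S|<\infty$.

Let $U$ be regular in $R\in\mathcal T$, and put $\delta(S):=\sigma(U\cap\widehat S)-\alpha(S)|U^0\cap S|$. This vanishes unless $S$ is a boundary cube, and $|\delta(S)|\le\alpha(S)|S|$. For $S\in\mathcal T$,
\[
\Big|\delta(S)-\sum_{S'}\delta(S')\Big|\le w(S)+b(S)|S|\le2b(S)|S|.
\]
Iterate this from $R$ down to the stopping cubes. After $j$ generations the remainder is at most $\lambda L2^{-j}|R|$, which tends to zero. So $|\delta(R)|\le2\sum b(S)|S|$, the sum being over boundary cubes. The Cauchy--Schwarz inequality, used within each generation and then across generations, gives
\[
\eps(R)^2|R|\lesssim\sum_{j\ge0}2^{-j/2}\sum_{S\subset R,\ \ell(S)=2^{-j}\ell(R)}b(S)^2|S|.
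\]
It remains to sum over $R\in\mathcal T$.
\end{proof}

We will apply the lemma to finitely many shifted grids, chosen so that every ball lies in a cube of comparable size from one of them.

\subsection{Affine approximation}
Let $\beta_g(x,r):=r^{-1}\inf_a\fint_{B(x,r)}|g-a|$, where $a$ ranges over affine functions. Fix $C\ge1$. For $g$ Lipschitz with compact support, Dorronsoro's estimate \cite{Dorronsoro} states that
\begin{equation}\label{eq:dorronsoro}
\int\sum_k\beta_g(x,Cr_k)^2\,dx\lesssim\|\nabla g\|_{L^2}^2 .
\end{equation}

\begin{lemma}\label{lem:affine}
\begin{enumerate}[(i)]
\item If $f\in BV(\R^n)$ has compact support, then $(\beta_f(x,Cr_k))_{k\ge0}\in\ell^2$ for a.e.\ $x$.
\item Let $A$ be Lipschitz with compact support on $\R^m$. For a.e.\ $y$ there are affine functions $a_k$ with $a_k(y)=A(y)$ and $\nabla a_k\to\nabla A(y)$ such that
\[
\zeta_k:=r_k^{-m}\sup_\Pi\int_{\Pi\cap B(y,Cr_k)}|A-a_k|\,d\Hcal^{m-1}
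\]
is square summable over $k\ge0$. Here $\Pi$ ranges over the affine hyperplanes of $\R^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The closed sets $Z=\{x:\sup_r\theta(x,r)\le\lambda\}$ have bounded complements and exhaust almost all of $\R^n$ as $\lambda\to\infty$. The precise representative of $f$ satisfies $\fint_{B(z,r)}|f-f(z)|\lesssim\lambda r$ for $z\in Z$. So it agrees on $Z$ with a compactly supported Lipschitz function $g$, and $\fint_S|f-g|\lesssim\lambda\ell(S)$ on each Whitney cube $S$ of $\R^n\setminus Z$. Consequently,
\[
\int_Z\sum_k\frac1{r_k}\fint_{B(x,Cr_k)}|f-g|\,dx\lesssim\int_{\R^n\setminus Z}\frac{|f-g|(y)}{\dist(y,Z)}\,dy<\infty .
\]
Now apply \eqref{eq:dorronsoro} to $g$.

(ii) Let $A_j$ be the mollification of $A$ by an even kernel supported in $B_{r_j}$. Put $u_j=A_{j+1}-A_j$ and $U_j=|u_j|/r_j+|\nabla u_j|$. By Plancherel's theorem, $\sum_j\|U_j\|_{L^2}^2\lesssim\|\nabla A\|_{L^2}^2$. For $j\ge k$, the trace inequality on a slab of width $r_j$ around $\Pi$ and the Cauchy--Schwarz inequality give
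\[
r_k^{-m}\int_{\Pi\cap B(y,Cr_k)}|u_j|\,d\Hcal^{m-1}\lesssim2^{(k-j)/2}\Big(\fint_{B(y,2Cr_k)}U_j^2\Big)^{1/2}.
\]
The sum of the right-hand sides over $j\ge k$ belongs to $L^2(\R^m;\ell^2)$. This controls $A-A_k$.

Let $\tilde a_k$ attain $\beta_k:=\beta_A(y,2Cr_k)$. Mollification fixes affine functions, so $|A_k-\tilde a_k|\lesssim r_k\beta_k$ on $B(y,Cr_k)$. Telescoping gives $|A(y)-\tilde a_k(y)|\lesssim\sum_{j\ge k}r_j\beta_j$. Also $\nabla\tilde a_k\to\nabla A(y)$ wherever $A$ is differentiable. By \eqref{eq:dorronsoro}, we may take $a_k=\tilde a_k+A(y)-\tilde a_k(y)$.
\end{proof}

\subsection{Proof of the first half of Theorem~\ref{thm:main}}
The statement is local, so let $f\in BV(\R^n)$ have compact support. Throughout, $Q=x+rQ'$ with $Q'\in\Qcal$ and $r\in[r_{k+1},r_k]$. We call a quantity depending on $Q$ \emph{steady} if, for large $k$, it differs from a number depending only on $x$, $k$, and $Q'$ by at most $\eps_k$, where $(\eps_k)\in\ell^2$ depends only on $x$. To prove $V_f(x)<\infty$, it suffices to write $P_f(Q)$ as a ratio of two steady quantities whose denominator is bounded below.

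\emph{Step 1. Absolutely continuous part.} Lemma~\ref{lem:affine}(i) shows that $\Osc(f,Q)/r$ is steady for a.e.\ $x$. Apply Lemma~\ref{lem:martingale} with $m=n$, $\sigma=\nu\otimes\delta_0$, and $U=Q\times[-\ell(R),\ell(R)]$, where $R\supset B(x,\sqrt n\,r_k)$ has side comparable to $r_k$. It shows that $\nu(Q)/r^n$ is steady. The latter tends to $|\nabla f(x)|$, which is positive $|D^af|$-almost everywhere.

\emph{Step 2. Jump part for $n=1$.} Let $x$ be an atom of $\nu$, and let $w_i:=\nu(\{y:r_{i+2}\le|y-x|<r_{i+1}\})$. As $r$ ranges over $[r_{k+1},r_k]$, the mass $\nu(Q)$ varies by at most $w_k$. The oscillation varies by at most
\[
2\sup_{r,r'}\int_{Q_0}|f(x+rz)-f(x+r'z)|\,dz\lesssim\sum_{i\ge k}2^{k-i}w_i .
\]
Both bounds are summable in $k$.

\emph{Step 3. Jump part for $n\ge2$: the numerator.} Put $m=n-1$ and $\kappa=1/(16\sqrt n)$, and write $y=(y',y_n)$. By rectifiability, it suffices to treat $\Hcal^m$-a.e.\ jump point $x$ on the graph $\Gamma$ of a compactly supported $\frac\kappa2$-Lipschitz function $A$, in suitable orthonormal coordinates. Take $a_k$ and $\zeta_k$ from Lemma~\ref{lem:affine}(ii) at $x'$, with $C=C(n)$ large. For large $k$ we have $|\nabla a_k|\le\kappa$.

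On a bounded Lipschitz domain $D$ one has the weighted Poincar\'e inequality \cite{BS}
\[
\int_D\Big|f-\fint_Df\Big|\lesssim\int_D\dist(y,\partial D)\,d|Df|(y).
\]
We flatten $\Gamma$ and apply it on two boxes of size comparable to $r_k$, one on each side. Their averages $c_k^\pm$ are bounded in $k$, since $x$ is a jump point. Let $J_k$ equal $c_k^+$ above the graph of $a_k$ and $c_k^-$ below it. The part of $Q$ between that graph and $\Gamma$ has volume $\lesssim\zeta_kr_k^n$. Therefore
\[
\fint_Q|f-J_k|\lesssim|c_k^+-c_k^-|\,\zeta_k+r_k^{-n}\int_{B(x,Cr_k)}\dist(y,\Gamma)\,d\nu(y).
\]
The sum over $k$ of the last term is $\lesssim\int\dist(y,\Gamma)|x-y|^{-n}\,d\nu(y)$. The integral of this over $x\in\Gamma$ is $\lesssim\nu(\R^n)$, so it is finite a.e. Every hyperplane through $x$ bisects $Q$, whence $\Osc(J_k,Q)=\frac12|c_k^+-c_k^-|$. So $\Osc(f,Q)$ is steady.

\emph{Step 4. The denominator.} The cube $Q$ is the intersection of the half-spaces $\{(y-x)\cdot v<r/2\}$, where $v$ runs over the unit normals of its faces. For $G\in\{A,a_k\}$ consider
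\[
F_{v,G}(y'):=\big((y',G(y'))-x\big)\cdot v .
\]
If $|v'|<2\kappa$, then $|F_{v,G}|<r/4$ on $B(x',\sqrt n\,r)$, so the graph of $G$ stays at distance at least $r/4$ from this face. If $|v'|\ge2\kappa$, then $F_{v,G}$ increases with slope at least $\kappa$ in the direction of $v'$. This has two consequences.

First, let $U$ and $\sigma$ be the images of $Q$ and $\nu$ under $y\mapsto(y',y_n-A(y'))$. Choose a dyadic cube $R\ni x'$, of side comparable to $r_k$ and independent of $Q$, with $U\subset\widehat R$. For $t\le r$, the points $y'$ with $\dist((y',A(y')),\partial Q)\le t$ form a set of measure $\lesssim tr^{m-1}$. So $U$ is regular in $R$, with $L=L(n)$, and
\[
\big|\nu(Q)-\alpha(R)|U^0|\big|\lesssim\eps(R)\,r^m,\qquad U^0=\{y':(y',A(y'))\in Q\}.
\]

Second, let $|v'|\ge2\kappa$. On a line parallel to $v'$, the conditions $F_{v,A}<r/2$ and $F_{v,a_k}<r/2$ disagree on an interval of length at most $|A-a_k|(z)/\kappa$. Here $z$ is the point where the line meets the hyperplane $\{F_{v,a_k}=r/2\}$. Integrating over the lines that meet $B(x',\sqrt n\,r)$, we get
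\[
\Big||U^0|-|\{y':(y',a_k(y'))\in Q\}|\Big|\lesssim\zeta_kr^m .
\]
The graph of $a_k$ is a hyperplane through $x$, so the second measure is $r^m$ times a number independent of $r$. By Lemma~\ref{lem:martingale}, $\nu(Q)/r^{n-1}$ is steady. It is bounded below at a jump point, and so $V_f(x)<\infty$. \qed

\section{Divergence on the Cantor part}\label{sec:infinite}

By Theorem~\ref{thm:limit}, $|D^cf|$-a.e.\ point of $\{V_f<\infty\}$ is flat. The second half of Theorem~\ref{thm:main} thus reduces to the following statement.

\begin{proposition}\label{prop:flat}
The set of flat points with $V_f<\infty$ is $|D^cf|$-null.
\end{proposition}

We will stop at the scale where the density $\theta$ has changed by a small fixed amount, and smooth $f$ below that scale. The result is a Lipschitz function whose gradient is far from constant in $L^2$. Linearizing the quotient will show that the same gradient is almost constant.

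\begin{proof}
\emph{Step 1. Normalization.} Suppose the set has positive measure. Recall that $\theta(x,r)\to\infty$ as $r\to0$ for $|D^cf|$-a.e.\ $x$. We can therefore find a compact set $E_0$ with $\nu(E_0)>0$ on which $e$ is continuous and on which the following are uniform: the limits defining flatness, the divergence of $\theta$, and the convergence of the series $V_f$.

Let $x_0\in E_0$ be a $\nu$-density point, and rotate so that $e(x_0)=e_1$. Replace $f$ by $f_{x_0,r_i}$, keep writing $\nu$, $\theta$, $\omega_k$ for the quantities of the new function, and set
\[
E:=r_i^{-1}(E_0-x_0)\cap\overline{B_1}.
\]
Below, $o(1)$ denotes a quantity that tends to zero as $i\to\infty$, uniformly over all points, radii, and sets in any fixed bounded range. Implicit constants depend only on $n$. We have the following.
\begin{enumerate}[(a)]
\item $f\to y_1$ in $L^1_{\rm loc}$, $\nu\wto\Lcal^n$, and $\nu(E)\to|B_1|$.
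\item Fix $L\ge1$. For $x\in E$ and $0<r\le L$ there is an affine function $a_{x,r}$ with gradient $\theta(x,r)e_1$ such that
\[
\fint_{B(x,Lr)}|f-a_{x,r}|=o(1)\,r\,\theta(x,r),\qquad \nu(K)=\theta(x,r)\big(|K|+o(1)r^n\big)
\]
for all convex Borel sets $K\subset B(x,Lr)$.
\item $\sum_{k\ge-1}\omega_k(x)^2=o(1)$ for $x\in E$.
\end{enumerate}
In (b) we used that weak* convergence to $\Lcal^n$ is uniform on convex subsets of a ball.

\emph{Step 2. Lipschitz approximation.} Let $\eta=\eta(n)\in(0,\frac14)$ be a small constant, to be fixed in Step 5. For $x\in E$ let
\[
r(x):=\sup\{r\le1:\ |\theta(x,r)-1|\ge\eta\}.
\]
Then $\inf_Er(x)>0$, because $\theta$ diverges uniformly, and $r(x)=o(1)$ by (a). By (b),
\begin{equation}\label{eq:stop}
|\theta(x,r(x))-1|=\eta+o(1),\qquad|\theta(x,r)-1|\le\eta+o(1)\quad\text{for }r\gtrsim r(x).
\end{equation}
The function $d(y):=\inf_{x\in E}(r(x)+|x-y|)$ is positive and $1$-Lipschitz. From now on, $S$ denotes a maximal dyadic cube with $\diam S\le\frac1{10}\inf_Sd$. These Whitney cubes partition $\R^n$, and $d$ is comparable to $\ell(S)$ on $2S$. Choose $x_S\in E$ with $r(x_S)+\dist(x_S,S)\lesssim\ell(S)$.

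If $S\subset B_2$, put $a_S:=a_{x_S,\ell(S)}$ and $\theta_S:=\theta(x_S,\ell(S))$. Otherwise $\ell(S)\gtrsim1$, and we put $a_S(y):=y_1$ and $\theta_S:=1$. Let $(\chi_S)$ be a smooth Whitney partition of unity subordinate to the cubes $2S$, and define
\[
g:=\sum_S\chi_Sa_S,\qquad\gamma(y):=g(y)-y_1 .
\]
Let $\rho:=\nu(S)/|S|$ on each $S$ that meets $B_{3n}$, and $\rho:=1$ elsewhere. By (a) and (b), whenever $2S$ meets $2S'$ we have $|a_S-a_{S'}|=o(1)\ell(S)$ on $2S$. It follows that
\begin{equation}\label{eq:whitney}
\sup_S\big(|\nabla g-\theta_Se_1|+\ell(S)|D^2g|+|\rho-\theta_S|\big)=o(1),\qquad\fint_S|f-g|=o(1)\ell(S).
\end{equation}
Moreover, for $K$ convex and $S$ meeting $B_{3n}$,
\begin{equation}\label{eq:convex}
\Big|\nu(S\cap K)-\int_{S\cap K}\rho\Big|=o(1)|S|,
\end{equation}
and the left-hand side vanishes unless $S$ meets $\partial K$.

The functions $\gamma$ and $\rho-1$ are supported in a fixed ball. From \eqref{eq:stop}, \eqref{eq:whitney}, and (a) we get $\|\nabla\gamma\|_\infty\le2\eta$ and $\|\gamma\|_{L^1}=o(1)$, and then
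\begin{equation}\label{eq:gamma}
\|\gamma\|_{L^2}+\|\rho-\partial_1g\|_{L^2}+\sum_{l\ge2}\|\partial_l\gamma\|_{L^2}=o(1).
\end{equation}

\emph{Step 3. The gradient is far from constant.} Let $x\in E$ and $B=B(x,r(x))$. The Whitney cubes that meet $B$ have side $\lesssim r(x)$. So \eqref{eq:stop} and \eqref{eq:convex} give $|\fint_B\rho-1|\ge\eta/2$. By the Vitali covering lemma there are disjoint balls $B^j$ of this form with $E\subset\bigcup_j5B^j$. Using (b),
\[
\nu(E)\le\sum_j\nu(5B^j)\lesssim\sum_j|B^j|\lesssim\eta^{-2}\|\rho-1\|_{L^2}^2 .
\]
By (a) and \eqref{eq:gamma}, we conclude that
\begin{equation}\label{eq:lower}
\|\partial_1\gamma\|_{L^2}\gtrsim\eta .
\end{equation}

\emph{Step 4. The linearized quotient.} For a function $F(y,r)$ on $\R^n\times(0,\infty)$ write
\[
\Delta F(y,r):=F(y,r)-F(y,2r),\qquad\|F\|_*^2:=\iint|F|^2\,dy\,\frac{dr}r .
\]
Let $M_u(y,r)$ be the average of a function or measure $u$ over $y+rQ_0$, and let $N_u(y,r):=\Osc(u,y+rQ_0)/r$. For $z\in Q_0$ put $G_{y,r}(z):=(g(y+rz)-M_g(y,r))/r$. Then $N_g=\int_{Q_0}|G_{y,r}|$. Its linear counterpart is
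\[
T(y,r):=\int_{Q_0}\sgn(z_1)\,G_{y,r}(z)\,dz=\int_{Q_0}(\tfrac12-|z_1|)\,\partial_1g(y+rz)\,dz .
\]
Let $H(y,r):=\|G_{y,r}-G_{y,2r}\|_{L^2(Q_0)}$. Plancherel's theorem gives
\begin{equation}\label{eq:plancherel}
\|\Delta M_u\|_*\lesssim\|u\|_{L^2},\qquad\|H\|_*\lesssim\|\nabla\gamma\|_{L^2}.
\end{equation}
Indeed, the multiplier acting on $u$ is $\lesssim\min(r|\xi|,(r|\xi|)^{-1})$, and for fixed $z$ the one acting on $\gamma$ obeys $|\xi|$ times the same bound. Since $|G_{y,r}(z)-z_1|\le C\eta$ for all $r$, the sign of $G_{y,r}(z)$ is that of $z_1$ outside a slab of volume $\lesssim\eta$. Hence
\begin{equation}\label{eq:nonlinear}
|\Delta N_g-\Delta T|\lesssim\sqrt\eta\,H .
\end{equation}

Now define
\[
X(y,r):=\Delta\big(T-\tfrac14M_{\partial_1g}\big)(y,r)=\Delta\int\psi(z)\,\partial_1\gamma(y+rz)\,dz,\qquad\psi:=(\tfrac14-|z_1|)\mathbf 1_{Q_0}.
\]
The function $\xi\mapsto\int_0^\infty|\widehat\psi(r\xi)-\widehat\psi(2r\xi)|^2\,dr/r$ is even, homogeneous of degree zero, and lower semicontinuous. It is positive at $e_1$, because $\widehat\psi(te_1)$ tends to zero at infinity without vanishing identically. So it is bounded below on a double cone around the first axis. Outside this cone, $|\xi_1|\lesssim\sum_{l\ge2}|\xi_l|$. With \eqref{eq:gamma}, this gives
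\begin{equation}\label{eq:coercive}
\|\nabla\gamma\|_{L^2}\lesssim\|X\|_*+o(1).
\end{equation}

\emph{Step 5. The gradient is almost constant.} We estimate $X$ in three ranges of scales.

\emph{Large scales.} The distribution $\partial_1\psi$ is a finite measure, so $\|X(\cdot,r)\|_{L^2}\lesssim\|\gamma\|_{L^2}/r$. The range $r\ge1$ contributes $o(1)$ to $\|X\|_*$.

\emph{Small scales.} For $r<1$, $X(y,r)$ vanishes unless $y$ lies in a fixed ball. For every affine $a$ we have $|X(y,r)|\lesssim r^{-1}\sup_{y+2rQ_0}|g-a|$. Let $y\in S$. If $r\gtrsim d(y)$, take $a=a_{x_S,r}$. By (b) and \eqref{eq:whitney}, the mean of $|g-a|$ on $y+2rQ_0$ is $o(1)r$. The same holds for its supremum, since $g-a$ has bounded gradient. For smaller $r$ we use the bound on $D^2g$. So there is a number $\delta=o(1)$, $\delta>0$, with
\[
|X(y,r)|\le\delta\min\{1,r/d(y)\}\qquad\text{for all }y\text{ and all }r<1.
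\]
The range $r<1$, $r\le d(y)/\delta$ therefore contributes $\lesssim\delta^2(1+|\log\delta|)=o(1)$ to $\|X\|_*^2$.

\emph{Intermediate scales.} Let $\mathcal R:=\{(y,r):d(y)/\delta<r<1\}$. Take $(y,r)\in\mathcal R$, and put $x:=x_S$, where $S\ni y$. We compare $f$ on cubes centered at $x$ with $g$ on cubes centered at $y$. The cube $x+2rQ_0$ lies in $B(y,Cr)\cap B_{3n}$, and it meets only Whitney cubes of side at most $Cr$. For $j\ge0$, let $r^nt_j(y,r)$ be the total volume of the Whitney cubes that meet $B(y,Cr)\cap B_{3n}$ and have side in $(2^{-j-1}Cr,2^{-j}Cr]$. Put
\[
b:=\sum_{j\ge0}\min\{2^{-j},t_j\}\le\sum_{j\ge0}2^{-j/2}\sqrt{t_j}.
\]
By Fubini's theorem $\|\sqrt{t_j}\|_*\lesssim1$, so $\|b\|_*\lesssim1$.

Let $s\in\{r,2r\}$. The cubes of the $j$th size that meet $\partial(x+sQ_0)$ have total volume $\lesssim2^{-j}r^n$. Also, moving the center from $x$ to $y$ changes $N_g$ and $M_\rho$ by $\lesssim d(y)/r$. So \eqref{eq:whitney} and \eqref{eq:convex} yield
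\begin{equation}\label{eq:compare}
|N_f(x,s)-N_g(y,s)|+|M_\nu(x,s)-M_\rho(y,s)|\lesssim o(1)\,b(y,r)+\frac{d(y)}r .
\end{equation}
Restricted to $\mathcal R$, the right-hand side has norm $\|\cdot\|_*$ at most $o(1)+C\delta=o(1)$.

Write $P(x,s):=P_f(x+sQ_0)$, so that $N_f=PM_\nu$. At the point $(x,r)$,
\[
\Delta N_f-\tfrac14\Delta M_\nu=M_\nu\,\Delta P+\big(P(x,2r)-\tfrac14\big)\Delta M_\nu .
\]
Here $M_\nu\lesssim1$ and $P(x,2r)=\frac14+o(1)$, by (b) and \eqref{eq:stop}. By (c), $\int_0^1|\Delta P(x,r)|^2\,dr/r=o(1)$ uniformly in $x\in E$. Insert \eqref{eq:compare} on both sides, and note that $\|\Delta M_\rho\|_*\lesssim\|\rho-1\|_{L^2}\lesssim1$. We obtain
\[
\big\|\mathbf 1_{\mathcal R}\big(\Delta N_g-\tfrac14\Delta M_\rho\big)\big\|_*=o(1).
\]
By \eqref{eq:gamma}, \eqref{eq:plancherel}, and \eqref{eq:nonlinear}, it follows that $\|\mathbf 1_{\mathcal R}X\|_*\lesssim\sqrt\eta\,\|\nabla\gamma\|_{L^2}+o(1)$.

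Adding the three ranges and using \eqref{eq:coercive}, we arrive at
\[
\|\nabla\gamma\|_{L^2}\le C(n)\sqrt\eta\,\|\nabla\gamma\|_{L^2}+o(1).
\]
Fix $\eta$ so that $C(n)\sqrt\eta\le\frac12$. Then $\|\nabla\gamma\|_{L^2}=o(1)$, which contradicts \eqref{eq:lower}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Equality in the lower bound}\label{sec:K}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Assume \eqref{eq:zygmund}, and let $f_\eps=\varphi_\eps*f$ with $\varphi$ an even mollifier. The measures $\varphi-\delta_0$ and $D^2\varphi$ are even and have integral zero. Hence $\|f-f_\eps\|_{L^1}+\eps^2\|D^2f_\eps\|_{L^1}=o(\eps)$. On a cube $Q$ of side $\eps$, compare $f_\eps$ with a linear function of gradient $\fint_Q\nabla f_\eps$. This gives
\[
\eps^{n-1}\Osc(f,Q)\le\frac14\int_Q|\nabla f_\eps|+C\eps\int_Q|D^2f_\eps|+\frac2\eps\int_Q|f-f_\eps| .
\]
Summing over disjoint cubes and using \eqref{eq:bounds}, we find $\Ksf_\eps(f)\to\frac14\nu(\R^n)$.

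Conversely, assume that this limit holds.

\emph{Step 1. Averaging over grids.} Given $\delta>0$, choose finitely many disjoint open balls $U_i$ and unit vectors $v_i$ with
\[
\nu\Big(\R^n\setminus\bigcup_iU_i\Big)+\sum_i\int_{U_i}|e-v_i|\,d\nu<\delta .
\]
Let $Q_i\in\Qcal$ have an edge along $v_i$. If $y+\eps Q_i\subset U_i$, put
\[
W(y):=\Osc(f,y+\eps Q_i)-\fint_{y+\eps Q_i}\sgn((z-y)\cdot v_i)\,f(z)\,dz\ \ge0,
\]
and put $W:=0$ elsewhere. The subtracted term equals
\[
\eps^{1-n}\int_{y+\eps Q_i}\Big(\frac12-\frac{|(z-y)\cdot v_i|}\eps\Big)\,v_i\cdot dDf(z).
\]
Its integral over these $y$, divided by $\eps$, tends to $\frac14v_i\cdot Df(U_i)$. In each $U_i$ we test $\Ksf_\eps$ with the grid of translates of $\eps Q_i$, and average over the position of the grid. The hypothesis then gives $\limsup_{\eps\to0}\eps^{-1}\int W\le\delta$.

Fix $\eps_j\to0$, and perform this construction with $\delta_j\to0$ slowly enough. Then the measures
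\[
\lambda_j:=\eps_j^{-1}W\Lcal^n+\sum_i|e-v_i|\,\nu\res U_i
\]
have total mass tending to zero. Moreover, outside a set whose $\nu$-measure tends to zero, each ball $B(x,\eps_j/\delta_j)$ lies in some $U_i$.

\emph{Step 2. Blow-up.} With $B=B(x,4\sqrt n\,\eps_j)$, let
\[
\phi_j(x):=\frac1{\eps_j\nu(B)}\inf_{a\text{ affine}}\int_B|f-a| .
\]
We claim that $\phi_j\to0$ in $\nu$-measure. Suppose instead that $\nu(\{\phi_j>t\})>t>0$ along a subsequence. For a finite positive measure $\lambda$ and $L\ge1$, Fubini's theorem and a covering by sets of diameter less than $\eps$ give
\[
\int\frac{\lambda(B(x,L\eps))}{\nu(B(x,\eps))}\,d\nu(x)\lesssim L^n\lambda(\R^n).
\]
Apply this to $\nu$ and to $\lambda_j$, and sum over dyadic $L$ with weights $L^{-n-1}$. We find points $x_j$ with $\phi_j(x_j)>t$ such that, for all $L\ge1$,
\[
\frac{\nu(B(x_j,L\eps_j))}{\nu(B(x_j,\eps_j))}\lesssim L^{n+1},\qquad\frac{\lambda_j(B(x_j,L\eps_j))}{\nu(B(x_j,\eps_j))}\to0 .
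\]
As in Lemma~\ref{lem:blowup}, a subsequence of the normalized rescalings at $x_j$ converges to $h(v\cdot y)$, where $h$ is non-decreasing and of polynomial growth. The analogue of $W$ for the limit is continuous and has zero integral. So on every unit interval $h$ is at most its mean on the left half, and at least its mean on the right half. Hence $h=h*\mathbf 1_{(-1/2,1/2)}$ almost everywhere.

It follows that $\widehat h$ is supported at the origin, so $h$ is a polynomial. If its degree were $l\ge2$, then $h*\mathbf 1_{(-1/2,1/2)}-h$ would be non-zero of degree $l-2$. Thus $h$ is affine and $\phi_j(x_j)\to0$, a contradiction.

\emph{Step 3. Conclusion.} Let $Q$ run over a grid of side $\eps_j$. The number $\eps_j^{-1}\inf_a\int_{3Q}|f-a|$ is $\lesssim\nu(3Q)$. It is also $\lesssim t\,\nu(CQ)$ if $\phi_j\le t$ somewhere in $3Q$. Hence, for $|z|\le\eps_j$ and every $t>0$,
\[
\frac{\|f(\cdot+z)+f(\cdot-z)-2f\|_{L^1}}{\eps_j}\le\frac4{\eps_j}\sum_Q\inf_a\int_{3Q}|f-a|\lesssim\nu(\{\phi_j>t\})+t\,\nu(\R^n),
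\]
with a constant depending only on $n$. This proves \eqref{eq:zygmund}.
\end{proof}

\section{Examples and remaining questions}\label{sec:questions}

For a cube $Q$ and a similarity $T_Q:Q_0\to Q$, let $f_Q$ be $f\circ T_Q$, normalized to have mean zero and total variation one on $Q_0$. Following \cite{ABD}, $\Tan^\tau(f,x)$ is the set of $L^1(Q_0)$-limits of $f_Q$ as $\ell(Q)\to0$ with $x\in\tau Q$.

\subsection{Sharpness of the exponent}
Let $N_j=2^{j^2}$ and $0<a_j\le\frac12$. Let $f$ be a primitive on $(0,1)$ of the Riesz product
\[
\prod_{j\ge1}\big(1+a_j\cos(2\pi N_jt)\big).
\]
This measure has no atoms. It is absolutely continuous if $\sum a_j^2<\infty$, and singular otherwise \cite[Chapter V.7]{Zygmund}.

\begin{proposition}\label{prop:examples}
\begin{enumerate}[(i)]
\item If $a_j=\frac12j^{-1/2}$, then $Df=D^cf$, and $\sum_k\omega_k^q<\infty$ everywhere for all $q>2$.
\item If $1<q<2$ and $a_j=\frac12j^{-1/q}$, then $f\in W^{1,1}$, and $\sum_k\omega_k^q=\infty$ almost everywhere.
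\item If $a_j=\frac12$, then $p_f^\tau>\frac14$ at $|Df|$-a.e.\ point. However, $p_u^\tau\equiv\frac14$ for every $x$ and every $u\in\Tan^\tau(f,x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $I$ be an interval with center $x$ and small length $r$. Choose $j$ such that $s:=N_jr\in[2^{-j},2^j]$. On $I$, the product of the factors with index less than $j$ is constant up to a relative error $O(N_{j-1}r)$. The factors with index greater than $j$ form a measure of period $1/N_{j+1}$ and mean one. So, after multiplying by a constant and adding another, $f$ is uniformly within $O(2^{-j}r)$ on $I$ of
\[
h_j(t):=t+a_j\frac{\sin(2\pi N_jt)}{2\pi N_j}.
\]
Therefore
\[
P_f(I)=P_{h_j}(I)+O(2^{-j})=\tfrac14+O\big(a_j\min\{s,1/s\}+2^{-j}\big).
\]
Each $j$ accounts for $O(j)$ dyadic scales, and (i) follows.

For $s\in[\frac12,1]$, expanding in $a_j$ gives
\[
P_{h_j}(I)=\tfrac14+a_j\cos(2\pi N_jx)\int_{-1/2}^{1/2}(\tfrac14-|z|)\cos(2\pi sz)\,dz+O(a_j^2).
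\]
The integral equals $\pi^{-2}$ at $s=1$ and $2\pi^{-2}-(2\pi)^{-1}$ at $s=\frac12$. So
\[
\omega_{j^2}(x)\ge ca_j|\cos(2\pi N_jx)|-C(a_j^2+2^{-j}).
\]
The lacunary series $\sum j^{-1}\cos(4\pi N_jx)$ converges a.e., so $\sum j^{-1}\cos^2(2\pi N_jx)$ diverges a.e. This proves (ii).

In (iii), every tangent is linear or is a rescaling of some $h_j$ on an interval. It is thus smooth with non-vanishing derivative, and $p_u^\tau\equiv\frac14$. Taking $s=1$ shows that no point is flat, so Theorem~\ref{thm:rigidity} gives $p_f^\tau>\frac14$.
\end{proof}

Question 3 of \cite{ABD} asks whether some tangent always has local constant equal to $p_f^\tau(x)$. Question 8 asks whether $p_f^\tau(x)=\frac14$ once all tangents have local constant $\frac14$. Part (iii) answers both negatively.

\subsection{Tangents with minimal constant}
Questions 2 and 4 of \cite{ABD} ask for a tangent that minimizes $\int p_u^\tau\,d|Du|$, and for a tangent whose local Poincar\'e constant is a.e.\ constant. One tangent has both properties, the minimum being taken among tangents of total variation one.

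\begin{proposition}
Let $\tau\in[0,1)$. For $|Df|$-a.e.\ $x$ there are a number $\lambda$ and $\bar u\in\Tan^\tau(f,x)$ such that $|D\bar u|(Q_0)=1$ and $p^\tau_{\bar u}=\lambda$ $|D\bar u|$-a.e. Moreover, $p_u^\tau\ge\lambda$ $|Du|$-a.e.\ for every $u\in\Tan^\tau(f,x)$.
\end{proposition}

\begin{proof}
Let $\Lambda(u)$ be the supremum of $P_u(Q)$ over the cubes $Q\subset\subset Q_0$ such that $\tau Q$ meets $\spt|Du|$. We use the following facts from \cite[Theorem 1.3, Section 6, Proposition 8.1]{ABD}, valid for any $BV$ function $f$ at $|Df|$-a.e.\ $x$.
\begin{itemize}
\item $\Tan^\tau(f,x)$ is compact in $L^1$, and the maximum of $\Osc(\cdot,Q_0)$ on it is $p_f^\tau(x)$.
\item Each non-zero $u\in\Tan^\tau(f,x)$ is a monotone function of one direction, and $\Lambda(u)\le p_f^\tau(x)$.
\item For such $u$, the set $\Tan^\tau(f,x)$ contains $u/|Du|(Q_0)$, and it contains $\Tan^\tau(u,y)$ for all $y\in\spt|Du|$.
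\end{itemize}
For monotone functions of one direction, $L^1$ convergence implies weak* convergence of the total variations inside $Q_0$. Approximating a cube from within by cubes with negligible boundary, we see that $\Lambda$ is lower semicontinuous on non-zero tangents. It therefore attains a minimum $\lambda$ on the compact set $\{u\in\Tan^\tau(f,x):\Osc(u,Q_0)\ge\frac14\}$, which is non-empty by Theorem~\ref{thm:rigidity}. Let $\bar u$ be a minimizer, normalized to have total variation one.

Let $u\in\Tan^\tau(f,x)$. For $|Du|$-a.e.\ $y$ there is $v\in\Tan^\tau(u,y)$ with $\Osc(v,Q_0)=p_u^\tau(y)\ge\frac14$. Then $v$ is a competitor, so $\lambda\le\Lambda(v)\le p_u^\tau(y)$. For $u=\bar u$ we also have $p^\tau_{\bar u}\le\Lambda(\bar u)=\lambda$.
\end{proof}

\subsection{What remains open}
We do not settle Question 1 of \cite{ABD}, which asks whether the tangents realizing $p_f^\tau(x)$ are aligned with the cube. Theorems~\ref{thm:main} and~\ref{thm:limit} concern concentric cubes; we do not know whether they hold for the supremum of $P_f$ over all cubes of a given size that contain $x$. Finally, Theorem~\ref{thm:K} describes only the smallest possible limit of $\Ksf_\eps(f)$, and not all the functions for which a limit exists.

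\begin{thebibliography}{99}

\bibitem{ABBF} L.~Ambrosio, J.~Bourgain, H.~Brezis, A.~Figalli, BMO-type norms related to the perimeter of sets, \emph{Comm. Pure Appl. Math.} 69 (2016).

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{ABD} A.~Arroyo-Rabasa, P.~Bonicatto, G.~Del Nin, Local Poincar\'e constants and mean oscillation functionals for $BV$ functions, arXiv:2402.10794.

\bibitem{AC} A.~Arroyo-Rabasa, S.~Conti, Affine rigidity of functions with additive oscillation, arXiv:2510.27360.

\bibitem{ATT} J.~Azzam, X.~Tolsa, T.~Toro, Characterization of rectifiable measures in terms of $\alpha$-numbers, \emph{Trans. Amer. Math. Soc.} 373 (2020).

\bibitem{BS} H.~P.~Boas, E.~J.~Straube, Integral inequalities of Hardy and Poincar\'e type, \emph{Proc. Amer. Math. Soc.} 103 (1988).

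\bibitem{BBM} J.~Bourgain, H.~Brezis, P.~Mironescu, A new function space and applications, \emph{J. Eur. Math. Soc.} 17 (2015).

\bibitem{DS} G.~David, S.~Semmes, Singular integrals and rectifiable sets in $\R^n$, \emph{Ast\'erisque} 193 (1991).

\bibitem{DFP} G.~De Philippis, N.~Fusco, A.~Pratelli, On the approximation of SBV functions, \emph{Rend. Lincei Mat. Appl.} 28 (2017).

\bibitem{Dorronsoro} J.~R.~Dorronsoro, A characterization of potential spaces, \emph{Proc. Amer. Math. Soc.} 95 (1985).

\bibitem{FMS} N.~Fusco, G.~Moscariello, C.~Sbordone, A formula for the total variation of SBV functions, \emph{J. Funct. Anal.} 270 (2016).

\bibitem{FMS2} N.~Fusco, G.~Moscariello, C.~Sbordone, BMO-type seminorms and Sobolev functions, \emph{ESAIM Control Optim. Calc. Var.} 24 (2018).

\bibitem{Mattila} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

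\bibitem{Orponen} T.~Orponen, Absolute continuity and $\alpha$-numbers on the real line, \emph{Anal. PDE} 12 (2019).

\bibitem{PS} A.~C.~Ponce, D.~Spector, On formulae decoupling the total variation of BV functions, \emph{Nonlinear Anal.} 154 (2017).

\bibitem{Preiss} D.~Preiss, Geometry of measures in $\R^n$: distribution, rectifiability, and densities, \emph{Ann. of Math.} 125 (1987).

\bibitem{SZ} E.~M.~Stein, A.~Zygmund, On the differentiability of functions, \emph{Studia Math.} 23 (1964).

\bibitem{TT} X.~Tolsa, T.~Toro, Rectifiability via a square function and Preiss' theorem, \emph{Int. Math. Res. Not.} (2015).

\bibitem{Zygmund} A.~Zygmund, \emph{Trigonometric Series}, Vol.~I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
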